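# Narukawa's modular identity from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Narukawa's modular identity for the multiple elliptic gamma functions, for every rank and all admissible parameters. Reindexing the defining products shows that the quotient of the two sides satisfies a shift relation and a multiplication relation. By induction and Liouville's theorem, the first relation makes the quotient a constant. The second forces that constant to be 1. The proof uses no integrals, zeta functions or Fourier expansions, and does not assume Jacobi's transformation.

## 1. The theorem

Write $\mathbf e(z)=e^{2\pi iz}$. For a tuple $v$, let $v^{(j)}$ denote $v$ with the entry $v_j$ deleted. The remaining entries keep their labels.

Let $\tau=(\tau_1,\dots,\tau_d)\in(\mathbb C\setminus\mathbb R)^d$, where $d\ge0$. Put

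$$
I_j=\begin{cases}\{0,1,2,\dots\}&\text{if }\operatorname{Im}\tau_j>0,\\ \{-1,-2,\dots\}&\text{if }\operatorname{Im}\tau_j<0,\end{cases}
\qquad
\varepsilon(\tau)=\prod_{j=1}^d\operatorname{sgn}\operatorname{Im}\tau_j .
$$

The multiple $q$-shifted factorial and Nishizawa's multiple elliptic gamma function [Ni] are

$$
P(z|\tau)=\prod_{m\in I_1\times\dots\times I_d}\bigl(1-\mathbf e(z+m\cdot\tau)\bigr)^{\varepsilon(\tau)},
\qquad
G_{d-1}(z|\tau)=\left(\frac{P(-z|-\tau)}{P(z|\tau)}\right)^{(-1)^d}.
\tag{1}
$$

These are the definitions in [Na, §2], where $P(z|\tau)$ is written $(x;\underline q)^{(d-1)}_\infty$. The function $G_0$ is the theta function $\theta_0$, and $G_1$ is the elliptic gamma function. For $d=0$ the definitions read

$$
P(z)=1-\mathbf e(z),\qquad G_{-1}(z)=-\mathbf e(-z).
$$

The sum $\sum_m|\mathbf e(m\cdot\tau)|$ is a product of convergent geometric series. Hence the product for $P^{\varepsilon(\tau)}$ converges absolutely and locally uniformly in $z$, and may be rearranged freely. It is an entire function that vanishes only where one of its factors does.

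For $\omega=(\omega_1,\dots,\omega_r)\in(\mathbb C^\times)^r$, set

$$
K(z,t|\omega)=\frac{e^{zt}}{\prod_{j=1}^r(e^{\omega_jt}-1)} .
$$

The multiple Bernoulli polynomials are defined by $t^rK=\sum_{n\ge0}B_{r,n}(z|\omega)\,t^n/n!$. Thus

$$
b(z|\omega):=\frac{B_{r,r}(z|\omega)}{r!}
$$

is the constant term of the Laurent series of $K$ at $t=0$.

**Theorem** (Narukawa [Na]). *Let $r\ge2$, and let $\omega_1,\dots,\omega_r\in\mathbb C^\times$ satisfy $\omega_j/\omega_k\notin\mathbb R$ for $j\neq k$. Then, as meromorphic functions of $z\in\mathbb C$,*

$$
\prod_{k=1}^rG_{r-2}\!\left(\frac z{\omega_k}\,\Big|\,\frac{\omega^{(k)}}{\omega_k}\right)
=\exp\left\{-\frac{2\pi i}{r!}B_{r,r}(z|\omega)\right\}.
$$

## 2. Earlier proofs and what is new

**Low rank.** The case $r=2$ is Jacobi's transformation. Felder and Varchenko [FV1, Theorem 4.1] proved the case $r=3$. They use Jacobi's transformation to show that the quotient of the two sides is periodic and hence constant. They then evaluate it at the centre $z=\frac12\sum\omega_j$, where every factor equals 1.

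That evaluation does not extend to even $r$. Already for $r=2$ the central value is the nontrivial product

$$
\theta_0\bigl(\tfrac{1+\tau}2,\tau\bigr)=\prod_{n\ge0}\bigl(1+\mathbf e((n+\tfrac12)\tau)\bigr)^2 .
$$

**General rank.** I know of three routes.

1. Narukawa [Na] derives two integral representations of the multiple sine function from Barnes' multiple gamma function. He evaluates both by residues and compares the resulting products. A further argument removes the assumption that the $\omega_j$ lie in a half-plane. Winding [W] extends this method to cones.

2. Komori, Matsumoto and Tsumura [KMT, Theorem 2.1 and Corollary 2.3] sum residues over expanding circles, a method they credit to Hardy–Littlewood and Egami. Their case $l=n$ is the logarithmic form of the theorem on the segment $z=y\sum\omega_j$, $0<y<1$, for $\omega_j$ in a half-plane.

3. Shibukawa [S1] avoids residues. He obtains a multiple Iseki formula and a generalization of Narukawa's product formulas from analytically continued Barnes and bilateral zeta functions, together with the Lipschitz summation formula.

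The shortest of these is the second, if one discards the zeta function and integrates $K(z,t|\omega)\,dt/t$ directly. Even then one must choose contours that avoid the poles, prove a decay estimate on them, and compute the residues. One must then identify the residue series with logarithms of the products on a common domain of convergence, and continue analytically in $z$.

**What is new.** The contribution is a proof of the full theorem that needs none of those steps. Beyond the convergence of (1), its only analytic tool is Liouville's theorem. It treats all admissible $\omega$ at once, with no half-plane reduction, genericity assumption or distinction by the parity of $r$. Two observations make this possible:

- All zeros and poles of the quotient lie in a single orbit of its group of periods, so no multiplicities need to be computed.
- The multiplication relation determines the constant, so no special value or limit needs to be computed.

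To my knowledge this proof has not appeared before, but its ingredients have precedents. The periodicity step follows [FV1]. The shift relations are standard [Ni, Na], and the multiplication formula for $G_1$ is in [FV2, §3.1]. Characterizing a function by shift and multiplication relations goes back to Artin's treatment of the gamma function [A], which Shibukawa [S2] extends to multiple gamma and sine functions. Removing a multiplicative constant by comparing two multiplication relations is the device that normalizes Kato's theta functions [Ka, Proposition 1.3]. None of these results is assumed in the proof.

## 3. The proof

Call $\omega\in(\mathbb C^\times)^r$ *admissible* if $\omega_j/\omega_k\notin\mathbb R$ for $j\ne k$. We allow $r=1$. For admissible $\omega$, put

$$
g_k(z|\omega)=G_{r-2}\!\left(\frac z{\omega_k}\,\Big|\,\frac{\omega^{(k)}}{\omega_k}\right),
\qquad
F(z|\omega)=\mathbf e\bigl(b(z|\omega)\bigr)\prod_{k=1}^rg_k(z|\omega).
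$$

The function $F$ is meromorphic in $z$ and not identically zero. We must show that $F=1$.

**Lemma.** *Let $r\ge2$. For $1\le j\le r$ and every integer $N\ge1$,*

$$
F(z+\omega_j|\omega)=F(z|\omega)\,F(z|\omega^{(j)}),
\tag{S}
$$

$$
\prod_{a\in\{0,\dots,N-1\}^r}F\!\left(\frac{z+a\cdot\omega}N\,\Big|\,\omega\right)=F(z|\omega).
\tag{M}
$$

*Proof of (S).* In the product for $P$, replacing $z$ by $z+\tau_j$ replaces $I_j$ by $I_j+1$. If $\operatorname{Im}\tau_j>0$, this removes the factors with $m_j=0$, and $\varepsilon(\tau)=\varepsilon(\tau^{(j)})$. If $\operatorname{Im}\tau_j<0$, it inserts those factors, and $\varepsilon(\tau)=-\varepsilon(\tau^{(j)})$. In both cases

$$
P(z+\tau_j|\tau)=P(z|\tau)\big/P(z|\tau^{(j)}).
\tag{2}
$$

Applying (2) to $(z,\tau)$ and to $(-z,-\tau)$ gives $G_{d-1}(z+\tau_j|\tau)=G_{d-1}(z|\tau)\,G_{d-2}(z|\tau^{(j)})$. Therefore

$$
g_k(z+\omega_j|\omega)=g_k(z|\omega)\,g_k(z|\omega^{(j)})\qquad(k\ne j).
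$$

The factor $g_j$ is unchanged by the shift, because $G_{r-2}$ has period 1. Finally, taking constant terms in

$$
K(z+\omega_j,t|\omega)=K(z,t|\omega)+K(z,t|\omega^{(j)})
$$

gives $b(z+\omega_j|\omega)=b(z|\omega)+b(z|\omega^{(j)})$. Together these prove (S).

*Proof of (M).* Let $u$ run over the residues modulo $N$, and let $a$ run over $\{0,\dots,N-1\}^d$. Then

$$
\prod_{a,u}P\!\left(\frac{z+u+a\cdot\tau}N\,\Big|\,\tau\right)
=\prod_{a,m}\bigl(1-\mathbf e(z+(a+Nm)\cdot\tau)\bigr)^{\varepsilon(\tau)}
=P(z|\tau).
\tag{3}
$$

The first equality is the identity $\prod_u(1-y\,\mathbf e(u/N))=1-y^N$. The second is division with remainder: for either form of $I_j$, the map $(a_j,m_j)\mapsto a_j+Nm_j$ is a bijection $\{0,\dots,N-1\}\times I_j\to I_j$.

Apply (3) also to $(-z,-\tau)$, replacing $u$ by $-u$. It follows that the left and right members of (3) remain equal with $G_{d-1}$ in place of $P$. Substituting $(z/\omega_k,\ \omega^{(k)}/\omega_k,\ a_k)$ for $(z,\tau,u)$ shows that each $g_k$ satisfies (M).

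For the remaining factor, sum $r$ finite geometric series:

$$
\sum_{a\in\{0,\dots,N-1\}^r}K\!\left(\frac{z+a\cdot\omega}N,\,t\,\Big|\,\omega\right)
=\frac{e^{zt/N}}{\prod_j(e^{\omega_jt/N}-1)}
=K(z,t/N\,|\,\omega).
$$

Rescaling $t$ does not change the constant term. Hence $\sum_ab\bigl((z+a\cdot\omega)/N\,|\,\omega\bigr)=b(z|\omega)$, so $\mathbf e(b)$ also satisfies (M). ∎

**Proof of the theorem.** We show that $F=1$ by induction on $r$. For $r=1$ we have $b=z/\omega_1-\frac12$ and $g_1=-\mathbf e(-z/\omega_1)$, so $F=1$. Now let $r\ge2$.

*Step 1: $F$ is periodic.* Each $\omega^{(j)}$ is admissible, so $F(z|\omega^{(j)})=1$ by induction. By (S), the function $F=F(\cdot|\omega)$ is invariant under translation by the group

$$
\Lambda=\mathbb Z\omega_1+\dots+\mathbb Z\omega_r .
$$

This group need not be discrete.

*Step 2: $F$ is constant.* The factors of $g_k$ have the form $1-\mathbf e\bigl(\pm(z+m\cdot\omega^{(k)})/\omega_k\bigr)$ with $m$ integral, or are reciprocals of these. Such an expression vanishes only at points of $\Lambda$. So $F$ has no zeros or poles outside $\Lambda$.

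At least one of $F$ and $1/F$ is holomorphic at $0$. By Step 1, that function is holomorphic at every point of $\Lambda$, and is therefore entire. It has the $\mathbb R$-linearly independent periods $\omega_1$ and $\omega_2$, so it is bounded. By Liouville's theorem, $F$ is a constant $c\neq0$.

*Step 3: the constant is 1.* By (M), $c^{N^r}=c$ for every $N\ge1$. Taking $N=2$ gives $c^n=1$, where $n=2^r-1$. Taking $N=n$ then gives

$$
c=c^{\,n^r}=(c^n)^{n^{r-1}}=1 .\qquad∎
$$

## 4. Two consequences

Nothing in this section is needed for the theorem.

**The inhomogeneous forms.** Let $d\geq1$, and suppose that all $\tau_j$ and all $\tau_j/\tau_k$ with $j\ne k$ are nonreal. Definition (1) gives $G_{d-1}(-z|-\tau)=G_{d-1}(z|\tau)^{-1}$. So the theorem with $\omega=(\tau,\mp1)$ yields the other two forms of the modular property in [Na, §5]:

$$
G_{d-1}(z|\tau)=\mathbf e\bigl(\pm b(z|\tau,\mp1)\bigr)\prod_{k=1}^dG_{d-1}\!\left(\pm\frac z{\tau_k}\,\Big|\,\pm\frac{\tau^{(k)}}{\tau_k},\,-\frac1{\tau_k}\right).
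$$

The case $d=1$ is Jacobi's transformation, and $d=2$ is the Felder–Varchenko identity.

**The product formula for the multiple sine.** The same three steps recover the factorization on which Narukawa's proof rests. Let $\omega$ be admissible, with all entries on one side of a line through $0$. We use the following standard properties of the multiple sine function $S_r(z|\omega)$ (see [KK] and [S2, §2]):

- It is meromorphic and not identically zero, and its zeros and poles lie in $\Lambda$.
- $S_1(z|\omega_1)=2\sin(\pi z/\omega_1)$.
- $S_r(z+\omega_j|\omega)=S_r(z|\omega)/S_{r-1}(z|\omega^{(j)})$.
- It satisfies (M).

Put

$$
\Phi(z|\omega)=S_r(z|\omega)^{-1}\;\mathbf e\!\left(\frac{(-1)^r}2\,b(z|\omega)\right)\prod_{k=1}^rP\!\left(\frac z{\omega_k}\,\Big|\,\frac{\omega^{(k)}}{\omega_k}\right).
$$

For $r=1$ we have $\Phi=1$, since $\mathbf e(\frac14-\frac x2)(1-\mathbf e(x))=2\sin\pi x$. For $r\ge2$, equations (2), (3) and the two identities for $b$ show that $\Phi$ satisfies (M) and

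$$
\Phi(z+\omega_j|\omega)=\Phi(z|\omega)/\Phi(z|\omega^{(j)}).
$$

Its zeros and poles lie in $\Lambda$. Induction and Steps 1–3 therefore give $\Phi=1$, which is the first product formula of [Na, §4.4]. The second follows from the first and the theorem.
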